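\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}\newcommand\LL{\mathcal L}
\newcommand\x{\mathsf x}\newcommand\X{\mathsf X}
\newcommand\Div{\operatorname{Div}}
\newcommand\As[1]{\textbf{(#1)}}

\begin{document}
\title[Finite-particle approximations without uniqueness]
{Finite-particle approximations without a uniqueness hypothesis:
logarithmic and Riesz potentials in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that reversible systems of $N$ interacting Brownian particles converge to a solution of an infinite-dimensional stochastic differential equation (ISDE), under assumptions on the potentials and the equilibrium measures only. Uniqueness for the ISDE is not assumed. The limit is identified through the maximal Dirichlet form of the limit point process. We verify the assumptions in the bulk of the Riesz gases with exponent $0\le s<d$, in every dimension $d$ and at every inverse temperature $\beta$, with $\beta\ge1$ when $(d,s)=(1,0)$. For these gases the dynamics converge along every sequence along which the point processes converge. This includes the range $s<d-2$, in which the interaction decays more slowly than the Coulomb potential, and hence the logarithmic potential in all dimensions $d\ge3$.
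\end{abstract}
\maketitle

\section{Introduction}

Consider the Hamiltonian
\begin{equation}\label{H}
H^N=\beta\sum_{i=1}^N\Phi^N(x_i)+\beta\sum_{i<j}\Psi(x_i-x_j),\qquad x_i\in\R^d,
\end{equation}
and let $\mu^N$ be the point process whose labeled density is proportional to $e^{-H^N}$. The associated reversible diffusion is
\begin{equation}\label{SDE}
dX^{N,i}_t=dB^i_t-\frac\beta2\Big\{\nabla\Phi^N(X^{N,i}_t)+\sum_{j\ne i}\nabla\Psi(X^{N,i}_t-X^{N,j}_t)\Big\}dt .
\end{equation}
If $\mu^N$ converges to a point process $\mu$, one expects \eqref{SDE} to converge to an infinite system of the kind studied by Lang \cite{La} and, for logarithmic potentials, by Osada \cite{O}.

Kawamoto and Osada \cite[Theorem 2.2]{KO1} proved tightness and showed that all limit points solve an ISDE. Their assumptions include uniform convergence of the correlation functions, convergence of the logarithmic derivatives, closability and non-collision. To obtain convergence they further assume that the ISDE has a unique solution in law. This is their condition (J6), which is checked through the tail $\sigma$-field theory of \cite{OT}. Uniqueness is also a hypothesis of the later theorem in \cite{KO2}; see \cite{KOT} for its relation to Dirichlet forms.

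The basic long-range interactions are the Riesz potentials
\begin{equation}\label{g}
g(x)=\frac1{s|x|^{s}}\quad(0<s<d),\qquad g(x)=-\log|x|\quad(s=0).
\end{equation}
For $d=1$ and $s=0$ there is a detailed theory; see \cite{Ts,AL}. In higher dimensions the strongest result known to us is that of H.~Osada and S.~Osada \cite{OO}. They treat the Coulomb exponent $s=d-2$ for all $d\ge2$ and $\beta>0$, prove pathwise uniqueness, and use it to justify the $N$-particle approximation. S.~Osada \cite{SO} constructs weak solutions from the existence of a logarithmic derivative, without addressing finite-particle approximation.

The Coulomb exponent is a natural barrier. The Fourier transform of $\nabla^2g$ is a multiple of $\xi\otimes\xi\,|\xi|^{s-d}$, which is unbounded near $\xi=0$ exactly when $s<d-2$. In that range the drift is not Lipschitz in $\ell^2$, even if the singularity at the origin is removed. The logarithmic potential lies in this range whenever $d\ge3$.

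Our first theorem (Theorem~\ref{T1}) gives convergence of the whole sequence with no hypothesis of uniqueness, tail triviality, closability or non-collision for the limit. Our second theorem (Theorem~\ref{T2}) applies it to the full range $0\le s<d$. In the bulk of a Riesz gas, weak convergence of $\mu^N$ alone implies convergence of \eqref{SDE} to a solution of
\begin{equation}\label{RISDE}
dX^i_t=dB^i_t+\frac\beta2\lim_{n\to\infty}\sum_{j\ne i}
\chi\Big(\frac{X^i_t-X^j_t}{2^n}\Big)\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^{s+2}}\,dt\qquad(i\in\N).
\end{equation}
Here and below, $\chi$ is a smooth radial function with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le1$, and $\chi(x)=0$ for $|x|\ge2$.

We compare resolvents instead of solutions of the ISDE. Let $V$ be the gradient of the $N$-particle resolvent of a local function. We show that $V$ can be localized to the particles in a large ball while its divergence stays bounded in $L^2$, uniformly in the ball and in $N$. This determines the limit. Up to the Coulomb exponent a scalar cut-off suffices. Beyond it we use a matrix cut-off that depends on the configuration, annihilates polynomial displacements, and almost commutes with the Witten Laplacian on vector fields.

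Several tools are classical. The differentiated resolvent equation is that of Helffer and Sj\"ostrand \cite{HS}; see \cite{ADKL} for configuration spaces. The scalar computation is the IMS localization formula \cite{Si}. The matrix cut-off is built from moving least squares \cite{LS}, and convergence of resolvents on varying spaces is understood as in \cite{KS}. For Theorem~\ref{T2} we also need a rough local law. Local laws were proved for $s=d-2$ in \cite{Le,AS} and for $d-2<s<d$ in \cite{PS}. As these papers do not cover $s<d-2$, we include a proof of the estimate we use. It follows the induction on scales of \cite{Le,AS} and uses the idea of relocating a single particle, as Thoma \cite{Th} does for Coulomb gases.

In Section~\ref{s2} we state the theorems. In Section~\ref{s3} we prove Theorem~\ref{T1} from a localization estimate, which is established in Section~\ref{s4}. In Section~\ref{s5} we prove Theorem~\ref{T2}. Section~\ref{s6} contains examples.

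\section{Set up and the main theorems}\label{s2}

\subsection{Notation}
Let $S_r(z)$ be the closed ball of radius $r$ about $z$, and let $S_r=S_r(0)$. Configurations $\x=\sum_i\delta_{x_i}$ carry the vague topology, and their points are labeled by increasing modulus. We write $\E$, $\PP$ and $\|\cdot\|_p$ for expectation, probability and the $L^p$ norm. We write $a\lesssim b$ for $a\le Cb$. The process $\mathbf X^N$ is the solution of \eqref{SDE} started from $\mu^N$ with the above labeling.

Given $r$, we split $\x$ into the number $k$ of points in $S_r$, their positions $x\in S_r^k$, and the exterior configuration $\xi$. Let $\mathcal D$ be the set of $v\in L^2(\mu)$ with the following two properties. First, for all $r\in\N$ and a.e.\ $(k,\xi)$, the function $x\mapsto v$ is in $H^1_{\rm loc}$ on the interior of $S_r^k$ minus the collision set. Second,
\[
\mathcal E(v,v)=\frac12\int\sum_i|\nabla_iv|^2\,d\mu<\infty .
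\]
We call $(\mathcal E,\mathcal D)$ the maximal form of $\mu$. Lemma~\ref{DLR} shows that it is a well-defined Dirichlet form.

For the potentials \eqref{g} we put $\alpha=d-s$ and use a decomposition into scales. Fix a smooth radial $\psi\ge0$ supported in $S_1$, with $\hat\psi\ge0$ and $-\int_0^\infty r^s\psi'(r)dr=1$. Set
\[
g_t=t^{-s}\psi(\cdot/t),\qquad g^{[a,b]}=\int_a^bg_t\,\frac{dt}t,\qquad g^{\le t}=g^{[0,t]},\qquad g^{>t}=g-g^{\le t}.
\]
By scaling, $g^{>t}$ is smooth and $\nabla g^{>t}=\int_t^\infty\nabla g_u\,du/u$. For a signed measure $\nu$ let
\[
F_\nu(z,t)=t^{-s}\sup\Big\{\Big|\int\varphi\Big(\frac{x-z}t\Big)\nu(dx)\Big|\ ;\ \operatorname{supp}\varphi\subset S_1,\ \|\varphi\|_{C^{2d+2}}\le1\Big\}.
\]

\subsection{Finite-particle approximations (general case)}
The following assumptions concern large $N$ only, and $N$ may run through any sequence tending to infinity.

\smallskip\noindent\As{A1}
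$\Phi^N$ is smooth, and $\Psi=\Psi^\flat+\Psi^\sharp$ with both terms even. The function $\Psi^\sharp$ is smooth with bounded gradient, and $\Psi^\flat$ is smooth off the origin and supported in $S_1$. The partition function with $\Psi^\sharp$ in place of $\Psi$ is finite. Near the origin one of the following holds.
\begin{itemize}
\item[(a)] $\Psi+\log|x|$ is smooth, and $\beta\ge1$ if $d=1$.
\item[(b)] $\Psi\ge|x|^{-1/\varsigma}$ and $|\nabla^2\Psi|\le|x|^{-\varsigma}$ for some $\varsigma>0$.
\end{itemize}
In both cases the collision set of a finite system has capacity zero, so \eqref{SDE} has a unique stationary solution \cite{FOT}. Let $U^N=\Phi^N+\Psi^\sharp*\x$.

\smallskip\noindent\As{A2}
There are a point process $\mu$, carried by infinite configurations, and a measurable map $\x\mapsto\mathsf u(\cdot,\x)\in C(\R^d;\R^d)$ such that $(\x,\nabla U^N)$ under $\mu^N$ converges in law to $(\x,\mathsf u(\cdot,\x))$ under $\mu$. Moreover, $\limsup_N\E\sup_{S_r}|\nabla U^N|^2<\infty$ for each $r$.

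\smallskip\noindent\As{A3}
There is $\gamma\in[0,2)$ such that, for all $p<\infty$, $t\ge1$ and $z\in\R^d$,
\[
\sup_N\|\x(S_t)\|_p\le C_pt^{d+\gamma},\qquad\limsup_N\|\x(S_1(z))\|_p\le C_p(1+|z|)^\gamma .
\]
In case (b), also $\limsup_N\|\max\{|x_i-x_j|^{-1};x_i\in S_1(z),\,j\ne i\}\|_p\le C_p$.

\smallskip\noindent\As{A4}
One of the following holds.
\begin{itemize}
\item[(i)] $|\nabla^2\Psi(x)|\le C|x|^{-d-\gamma}$ for $|x|\ge1$.
\item[(ii)] $\Psi=g$ with $0\le s<d-2$, $\Psi^\flat=g^{\le1}$ and $\gamma=0$. There are bounded compactly supported densities $\varrho_N$ of mass $N$ with $\varrho_N\to1$ in $C^2_{\rm loc}$, and lengths $\ell_N\ge N^c$ with $c>0$, such that $\Phi^N+g*\varrho_N$ is constant on $S_{\ell_N}$. With $\nu=\x-\varrho_Ndx$, for all $p<\infty$, $|z|\le\ell_N$ and $1\le t\le\ell_N$,
\begin{equation}\label{scr}
\Big\|F_\nu(z,t)+\sum_{m=1,2}t^m\sup_{S_t(z)}|\nabla^mg^{>t}*\nu|\Big\|_p\le C_pt^{1/2}.
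\end{equation}
\end{itemize}

\begin{thm}\label{T1}
Assume \As{A1}--\As{A4}. Then there is a continuous process $\mathbf X=(X^i)_{i\in\N}$ such that, for each $m$,
\begin{equation}\label{conv}
\lim_{N\to\infty}(X^{N,1},\dots,X^{N,m})=(X^1,\dots,X^m)\quad\text{in law in }C([0,\infty);\R^{dm}).
\end{equation}
The particles $X^i$ never collide. With $\X_t=\sum_i\delta_{X^i_t}$, they solve
\begin{equation}\label{ISDE}
dX^i_t=dB^i_t-\frac\beta2\Big\{\sum_{j\ne i}\nabla\Psi^\flat(X^i_t-X^j_t)+\mathsf u(X^i_t,\X_t)\Big\}dt\qquad(i\in\N).
\end{equation}
The process $\X$ is the $\mu$-stationary Markov process with the semigroup of $(\mathcal E,\mathcal D)$. In particular, the law of $\mathbf X$ depends only on $\mu$.
\end{thm}

\subsection{Finite-particle approximations (Riesz gases)}
We impose the usual conditions for a bulk limit.

\smallskip\noindent\As{R}
$\Phi$ is smooth and $\Phi(x)/\log|x|\to\infty$ as $|x|\to\infty$. There are a bounded compactly supported probability density $\varrho$ and a constant $c$ such that $\zeta=\Phi+g*\varrho-c$ is nonnegative and vanishes on $\operatorname{supp}\varrho$. Near the origin $\varrho$ is $C^2$, and $\varrho(0)=1$.

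\smallskip
Thus $\varrho$ is the equilibrium density. The condition $\varrho(0)=1$ fixes the unit of length.

\begin{thm}\label{T2}
Let $d\ge1$, $0\le s<d$ and $\beta>0$, with $\beta\ge1$ if $(d,s)=(1,0)$. Assume \As{R}, and take $\Psi=g$ and $\Phi^N(x)=N^{\alpha/d}\Phi(N^{-1/d}x)$. Then $\{\mu^N\}$ is tight. Along every sequence on which $\mu^N$ converges weakly, all conclusions of Theorem~\ref{T1} hold, and the limit ISDE is \eqref{RISDE}.
\end{thm}

\begin{rem}
Assumption \As{A2} plays the role of the convergence of logarithmic derivatives in \cite{KO1}. That paper also allows variable diffusion matrices, boundaries and kernels that are not translation invariant, which we do not consider. We do not prove uniqueness among all solutions of \eqref{RISDE}. We show that finite systems select a single solution for each $\mu$. Nor do we claim that the static limit $\mu$ is unique.
\end{rem}

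\section{Proof of Theorem~\ref{T1}}\label{s3}

\subsection{Preliminaries}
In case (a) we first smooth the potential. Put
\[
\Psi^\flat_\varepsilon=\Psi^\flat-\tfrac12\chi(2x)\log(1+\varepsilon^2|x|^{-2}).
\]
On $S_1$ this is $-\frac12\log(|x|^2+\varepsilon^2)$ plus a function bounded in $C^2$ uniformly in $\varepsilon\le1$. Fix $N$ and let $\varepsilon\to0$. The Gibbs measure converges in total variation by dominated convergence. So does the law of the process on $[0,N]$, by Girsanov's theorem up to the exit from a compact set without collisions.

The random variables in the moment bounds of \As{A2}--\As{A4}, with $r\le N$ in \As{A2}, are bounded by some constant $K_N\ge N$. Choose $\varepsilon_N\le1/N$ so that both total variation distances are at most $K_N^{-N}$. Then \As{A2}--\As{A4} remain true, and it suffices to prove the theorem for the smoothed systems. From now on, in this section and the next, $H=H^N$ is the smoothed Hamiltonian in case (a). Let $\mathcal O\subset\R^{dN}$ be the open set on which $H$ is smooth.

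By Skorokhod's theorem we realize the convergence $(\x^N,\nabla U^N)\to(\x,\mathsf u(\cdot,\x))$ almost surely on one probability space $\Omega$.

\begin{lem}\label{DLR}
For each $r$, the conditional law of $x\in S_r^k$ given $(k,\xi)$ under $\mu$ has a density
\[
\mathfrak m(x)\propto\exp\Big\{-\beta\sum_{i<j}\Psi(x_i-x_j)-\beta\sum_iu(x_i)\Big\},\qquad u=u_{k,\xi}\in C^1(S_r).
\]
\end{lem}
\begin{proof}
Suppose first that $\x(\partial S_r)=0$ a.s. This excludes only countably many $r$. For finite $N$ the formula holds with an external potential $u^N$ satisfying
\[
\nabla u^N=\nabla U^N-\sum_{i\le k}\nabla\Psi^\sharp(\cdot-x_i)+\nabla\Psi^\flat*\xi ,
\]
with $\Psi^\flat$ smoothed in case (a). These fields converge a.s.\ in $C(S_r)$ to a field $\nabla u$ that is a function of $(k,x,\xi)$. Hence $x$ has density $\mathfrak m$ conditionally on $(k,\xi,\nabla u)$. All these densities are positive a.e., so $\nabla u$ is a.e.\ constant in $x$. This proves the lemma for such $r$. It follows that every fixed sphere is a.s.\ free of points, so no $r$ is excluded.
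\end{proof}

Consequently the points of $\x$ have distinct moduli, and $x_i^N\to x_i$ a.s.\ for each $i$. The form $(\mathcal E,\mathcal D)$ is closed and Markovian, because this is so on each slice $(k,\xi)$. Its domain contains the cylinder functions $\tilde f(\langle\x,\varphi_1\rangle,\dots,\langle\x,\varphi_n\rangle)$, where $\tilde f\in C_b^\infty$ and $\varphi_j\in C_c^\infty$. These are dense in $L^2(\mu)$.

\subsection{Convergence of the semigroups}
Put $b_i=-\nabla_iH$. For a vector field $Y=(Y_i)_{i\le N}$ let
\[
\Div Y=\sum_i(\operatorname{div}_iY_i+b_i\cdot Y_i),\qquad \LL=\Div\nabla,\qquad\|Y\|^2=\E\sum_i|Y_i|^2 .
\]
The self-adjoint generator of \eqref{SDE} is $\frac12\LL$. Fix a cylinder function $f$ and set
\[
w_N=(1-\LL)^{-1}f,\qquad V_N=\nabla w_N .
\]
Then $\|w_N\|_\infty$, $\|\LL w_N\|_\infty$ and $\|V_N\|$ are at most $2\|f\|_\infty$. By \As{A3}, $\|\nabla f\|$ is bounded in $N$. The next estimate is the main step, and is proved in Section~\ref{s4}.

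\begin{prop}\label{loc}
For all large $R$ and all $N\ge N_0(R)$ there is a permutation-equivariant Lipschitz vector field $Y=Y^{N,R}$, compactly supported in $\mathcal O$, with the following properties.
\begin{enumerate}
\item $Y_i=0$ unless $x_i\in S_{3R}$.
\item $\|Y\|+\|\Div Y\|\le C$, with $C$ independent of $R$ and $N$.
\item $\lim_{R}\limsup_N\E\sum_{x_i\in S_r}|Y_i-(V_N)_i|=0$ for each $r$.
\end{enumerate}
\end{prop}

We write $f_N\to f$ if $f_N(\x^N)\to f(\x)$ in $L^2(\Omega)$. Let $T_t$ be the semigroup of $(\mathcal E,\mathcal D)$.

\begin{lem}\label{semi}
If $f_N\to f$ with $f\in L^2(\mu)$, then $e^{t\LL/2}f_N\to T_tf$ for each $t>0$.
\end{lem}
\begin{proof}
Let $f$ first be a cylinder function. We regard vector fields as $\ell^2$-valued random variables on $\Omega$. Along a subsequence, $w_N$, $V_N$, $Y^{N,R}$ and $\Div Y^{N,R}$ converge weakly in $L^2(\Omega)$ for all large $R\in\N$. Denote the conditional expectations of the limits given $\x$ by $w$, $V$, $Y^R$ and $h^R$.

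Let $Z=Z_1(x)\varphi_2(\xi)$ on $\{\x(S_r)=k\}$ and $Z=0$ elsewhere. Here $\varphi_2$ is bounded and continuous, and $Z_1$ is a smooth equivariant field with compact support in the interior of $S_r^k$, away from collisions. By \As{A2} and \As{A3}, $\Div Z$ converges in $L^1(\Omega)$ to $\mathfrak m^{-1}\operatorname{div}(\mathfrak mZ)$. Passing to the limit in $\E[V_N\cdot Z]=-\E[w_N\Div Z]$, we obtain $w\in\mathcal D$ and $\nabla w=V$.

Next let $r>3R$. Let $\varphi=\varphi_1(x)\varphi_2(\xi)$ on $\{\x(S_r)=k\}$ and $\varphi=0$ elsewhere, where $\varphi_1\in C^\infty(S_r^k)$ is symmetric. By (1) there is no boundary term in $\E[Y^{N,R}\cdot\nabla\varphi]=-\E[\varphi\Div Y^{N,R}]$. In the limit we obtain, for a.e.\ $(k,\xi)$,
\begin{equation}\label{slice}
\int_{S_r^k}(Y^R\cdot\nabla\varphi_1+h^R\varphi_1)\,\mathfrak m\,dx=0 .
\end{equation}
Since $\mathfrak m$ is bounded, this extends to symmetric $\varphi_1\in H^1(S_r^k)$. By \As{A1} there are symmetric Lipschitz functions $0\le\vartheta_n\le1$ that vanish near collisions and satisfy $\vartheta_n\to1$ a.e.\ and $\int|\nabla\vartheta_n|^2\mathfrak m\,dx\to0$. If $v\in\mathcal D$ is bounded, then $\vartheta_nv\in H^1(S_r^k)$, because $\mathfrak m$ is bounded below on the support of $\vartheta_n$. We insert this function in \eqref{slice}, let $n\to\infty$ and integrate over $(k,\xi)$. This gives $\E[Y^R\cdot\nabla v]=-\E[h^Rv]$.

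By (2) and (3), $Y^R\to V$ weakly as $R\to\infty$, and $h^R$ has a weak limit point $h$. Thus
\[
\E[\nabla w\cdot\nabla v]=-\E[hv]\qquad\text{for all bounded }v\in\mathcal D .
\]
For cylinder $v$, the equation for $w_N$ gives $\E[\nabla w\cdot\nabla v]=\E[(f-w)v]$. Hence $h=w-f$. By truncation, $2\mathcal E(w,v)+\E[wv]=\E[fv]$ for all $v\in\mathcal D$. That is, $w=\mathsf Gf$, where $\mathsf G=\int_0^\infty e^{-t}T_{2t}\,dt$. Moreover,
\[
\|w_N\|^2+\|V_N\|^2=\E[fw_N]\to\E[fw]=\|w\|^2+\|V\|^2 .
\]
As $\liminf\|V_N\|\ge\|V\|$, we get $\limsup\|w_N\|\le\|w\|$, and therefore $w_N\to\mathsf Gf$. The limit does not depend on the subsequence.

By density and contractivity, $(1-\LL)^{-1}f_N\to\mathsf Gf$ whenever $f_N\to f\in L^2(\mu)$. The same then holds for polynomials in the resolvent. By the Weierstrass and spectral theorems it holds for the semigroup.
\end{proof}

\subsection{Convergence of the paths}
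\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Tightness.} Use for a moment the exchangeable labeling, for which \eqref{SDE} is reversible. Time reversal on $[0,T]$ gives the Lyons--Zheng decomposition \cite{FOT}
\[
X^{N,i}_t-X^{N,i}_u=\tfrac12(B^i_t-B^i_u)+\tfrac12(\hat B^i_{T-t}-\hat B^i_{T-u}).
\]
Here $B$ and $\hat B$ are Brownian motions independent of $\mathbf X^N_0$ and of $\mathbf X^N_T$, respectively. Consider the particles that visit $S_r$ and satisfy $k<|X^{N,i}_0|\vee|X_T^{N,i}|\le k+1$. Their expected number is at most
\[
2\,\E[\x(S_{k+1})]\ \PP\big(\operatorname{osc}_{[0,T]}B^1\ge k-r\big),
\]
which is summable in $k$ uniformly in $N$. So for large $k$, with high probability, every particle visiting $S_r$ has both endpoints in $S_k$. The same first-moment bound controls the moduli of continuity of the particles with both endpoints in $S_k$. Returning to the labeling by modulus, we see that each $X^{N,i}$ is tight. So is the largest label that visits $S_r$ before time $T$.

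Along a subsequence we realize the convergence of these labels and of $(\mathbf X^N,B)$ almost surely. The limit $\mathbf X$ is a locally finite family of continuous paths, and $\X_t^N\to\X_t$. The limit $B$ is a Brownian motion for the filtration of $(\mathbf X,B)$.

\emph{The equation.} Approximate $\x\mapsto\mathsf u(\cdot,\x)$ in $\mu$-probability by continuous maps. Then \As{A2} and stationarity show that, at each time $t$, $\nabla U^N\to\mathsf u(\cdot,\X_t)$ locally uniformly in probability. By the second moment bound, the time integrals converge too. The sum involving $\Psi^\flat$ converges uniformly on every compact time interval on which $X^i$ meets no other particle. Hence the $i$-th equation of \eqref{ISDE} holds on all such intervals.

\emph{Non-collision.} At rational times there is no collision, by Lemma~\ref{DLR}. Suppose a collision occurs at time $t_0>0$, and let $I$ be the finite set of labels at the collision point. There are rationals $a<t_0$ and $\delta>0$ such that the particles of $I$ stay at distance more than $\delta$ from all others during $[a,t_0]$. It therefore suffices to fix $(I,a,\delta)$ and to exclude a collision within $I$ after time $a$ and before this distance drops to $\delta$.

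Until either event occurs, $(X^i)_{i\in I}$ solves the finite system with pair potential $\Psi^\flat$, with an additional adapted drift. This drift is a.s.\ square integrable on bounded time intervals. After stopping, Girsanov's theorem removes it. The law at time $a$ is absolutely continuous by Lemma~\ref{DLR}, and the collision set of the finite system has capacity zero. So there is no collision, and \eqref{ISDE} holds at all times.

\emph{Identification.} By Lemma~\ref{semi} and the Markov property of $\X^N$, the finite-dimensional distributions of $\X$ are those given by $\mu$ and $T_t$. A locally finite family of non-colliding continuous paths is determined by its delabeled path and its initial labels. Thus all limit points have the same law, and \eqref{conv} follows.
\end{proof}

\section{Proof of Proposition~\ref{loc}}\label{s4}

\subsection{Three basic facts}
We drop the index $N$ from $w$, $V$ and $U$. Let $\HH=\nabla^2H$ and
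\[
Q(Y)=\E\big[|\nabla Y|^2+Y\cdot\HH Y\big].
\]
For a Lipschitz field $Y$ with compact support in $\mathcal O$, two integrations by parts give
\begin{equation}\label{boch}
\|\Div Y\|^2=\E\big[\operatorname{tr}(\nabla Y\nabla Y)+Y\cdot\HH Y\big]\le Q(Y).
\end{equation}
The function $w$ is smooth on $\mathcal O$. Differentiating its equation, we get
\begin{equation}\label{HS}
(1-\LL+\HH)V=\nabla f .
\end{equation}
Testing the equation for $w$ with $\varphi^2w$, where $\varphi$ is bounded and Lipschitz, gives $\E[\varphi^2|V|^2]\lesssim\E[\varphi^2+|\nabla\varphi|^2]$. Hence, if $\mathfrak B^\epsilon$ is the Euclidean $\epsilon$-neighborhood of $\mathfrak B\subset\R^{dN}$,
\begin{equation}\label{cacc}
\E[|V|^2;\mathfrak B]\lesssim\epsilon^{-2}\,\PP(\mathfrak B^\epsilon)\qquad(0<\epsilon\le1).
\end{equation}

For each $N$ we fix a symmetric Lipschitz function $0\le\theta_0\le1$ with compact support in $\mathcal O$ such that
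\[
\E[1-\theta_0+|\nabla\theta_0|^2|V|^2]\le1/N .
\]
To construct it, first cut off at infinity with a small gradient. In case (b), cut off next at distance $\epsilon$ from the collision set. By \eqref{cacc} the cost of this step is at most $C_N\epsilon^{-4}\exp(-c\epsilon^{-1/\varsigma})$.

\subsection{The case \As{A4}(i)}
Let $\chi_i=\chi(x_i/R)$ and $Y_i=\theta_0\chi_iV_i$. Properties (1) and (3) are clear. Testing \eqref{HS} with $(\theta_0^2\chi_i^2V_i)_i$, we obtain
\begin{align*}
Q(Y)+\|Y\|^2={}&\E\sum_i\big\{\theta_0\chi_i\nabla_if\cdot Y_i+|\nabla(\theta_0\chi_i)|^2|V_i|^2\big\}\\
&-\frac12\E\Big[\theta_0^2\sum_{i\ne j}(\chi_i-\chi_j)^2V_i\cdot\HH_{ij}V_j\Big].
\end{align*}
The first expectation is bounded. Let $n_t=\sup_{z\in S_{4R}}\x(S_{2t}(z))$, and let $\delta$ be the minimum of $1$ and the distances between particles in $S_{4R}$. The matrix $((\chi_i-\chi_j)^2\HH_{ij})$ has norm $\lesssim K+R^{-2}n_1\delta^{-\varsigma}$, where the last term is absent in case (a) and
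\[
K=R^{-2}\sum_{1\le t\le8R}t^{2-d-\gamma}n_t+\sum_{t\ge2R}t^{-d-\gamma}\{\x(S_{2R})\,\x(S_{2t})\}^{1/2}.
\]
The sums run over dyadic $t$. We used Schur's test for pairs in $S_{4R}$, and the Hilbert--Schmidt norm on dyadic shells for the other pairs.

Let a superscript $+$ indicate that all radii are enlarged by $1$. Applying \eqref{cacc} to the level sets of $K$, we get $\E[K|V|^2]\lesssim\E K^+$. For $N\ge N_0(R)$, \As{A3} gives $\E n_t^+\lesssim t^dR^\gamma(R/t)^{d/p}$. With $d/p<2-\gamma$ we obtain
\[
\E K^+\lesssim\sum_{t\le8R}(t/R)^{2-\gamma-d/p}+\sum_{t\ge2R}(R/t)^{(d+\gamma)/2}\lesssim1 .
\]
In case (b), apply \eqref{cacc} with $\epsilon=2^{-j}$ to the sets $\{n_1\ge k,\ \delta\le2^{-j}\}$ and sum. By \As{A3},
\[
\E[n_1\delta^{-\varsigma}|V|^2]\lesssim\E[n_1^+(\delta^+)^{-\varsigma-2}]\lesssim R^{2}.
\]
Thus $Q(Y)\lesssim1$, and (2) follows from \eqref{boch}.

\subsection{The case \As{A4}(ii): construction of the cut-off}
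Now $d\ge3$ and $2<\alpha\le d$. We write $F=F_\nu$ and set
\[
L=R^{1/(d+1)},\qquad L_1=L^{1+1/(2d)},\qquad T=\ell_N/20 .
\]
Let $\eta>0$ be small. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le CR^{C'\eta}b$ with $C'$ independent of $\eta$. Throughout, $R$ is large and $N\ge N_0(R)$.

\smallskip\noindent\emph{Good configurations.} Consider the following conditions.
\begin{itemize}
\item[(G1)] For $z\in S_{9R}$ and $1\le t\le R$, we have $\x(S_1(z))\le R^\eta$ and $F(z,t)\le R^\eta t^{1/2}$. If $s>0$, the particles in $S_{9R}$ are $R^{-\eta}$-separated.
\item[(G2)] For $t\ge R$, we have $\x(S_{10t})\le t^{d+1}$.
\item[(G3)] For $R\le t\le T$ and $z\in S_{9t}$, we have $F(z,t)\le t^{3/4}$. For $t=T$ and $m=1,2$, we have $|\nabla^mg^{>t}*\nu|\le t^{3/4-m}$ on $S_t$.
\end{itemize}
For $t=2^jR$ with $j\ge0$, let $\mathfrak B_t$ be the set on which (G2) or (G3) fails at a scale in $[t,2t)$. We include the failure of (G1) in $\mathfrak B_R$.

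A displacement of size $\epsilon\le1$ changes $F(z,t)$ by at most $C\epsilon\,\x(S_{t+1}(z))$. It changes $\nabla^mg^{>T}*\nu$ by at most $C\epsilon N$, and $N$ is bounded by a power of $T$. Hence there is $C_0$ such that, on the $t^{-C_0}$-neighborhood of $\mathfrak B_t$, one of the corresponding conditions fails up to a constant factor and a unit enlargement of the balls. The suprema over centers and scales reduce to polynomially many balls. So by \As{A3}, \eqref{scr} and Markov's inequality, this neighborhood has probability $\lesssim t^{-4C_0-1}$. Define
\[
\theta=\theta_0\inf_t\min\{1,\,2t^{C_0}\operatorname{dist}(\cdot,\mathfrak B_t)\}.
\]
Only finitely many $\mathfrak B_t$ are nonempty, so $\theta$ is Lipschitz. By \eqref{cacc},
\begin{equation}\label{theta}
\E[1-\theta+|\nabla\theta|^2|V|^2]\lesssim R^{-1}.
\end{equation}
All pointwise estimates below are made on $\operatorname{supp}\theta$, where (G1)--(G3) hold up to constants.

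Put $U^{>t}=\Phi^N+g^{>t}*\x$, so that $U=U^{>1}$. On $S_{\ell_N}$ we have $U^{>t}=g^{>t}*\nu-g^{\le t}*\varrho_N+\text{const}$. For fixed $t$, the first two derivatives of $g^{\le t}*\varrho_N$ tend to zero locally uniformly. Also $|\nabla^mg_u*\nu(z)|\lesssim u^{-m}F(z,u)$. Integrating over $u\le T$ and using (G3) for the rest, we get
\begin{equation}\label{U}
|\nabla U|+|\nabla^2U|\prec1,\qquad|\nabla^2U^{>L_1}|\prec L^{-1}\qquad\text{on }S_{8R}.
\end{equation}

\smallskip\noindent\emph{The matrix cut-off.} Fix a smooth probability density $\phi$ supported in $S_1$. Let $\mathcal P$ be the space of polynomials of degree at most $5d^2$. Let $\pi$ be the column vector formed by a basis of $\mathcal P$ that is orthonormal in $L^2(\phi\,dx)$. Write $\phi_z(x)=L^{-d}\phi((x-z)/L)$ and $\pi_z(x)=\pi((x-z)/L)$. By (G1), the Gram matrix $G_z=\sum_i(\phi_z\pi_z\pi_z^{\mathsf T})(x_i)$ satisfies
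\begin{equation}\label{gram}
|G_z-I|\prec L^{1/2-\alpha}\qquad(z\in S_{2R}).
\end{equation}
Define a symmetric $N\times N$ matrix $M$ by
\[
v\cdot Mv=\int\chi(z/R)\min_{p\in\mathcal P}\sum_i\phi_z(x_i)|v_i-p(x_i)|^2\,dz .
\]
Then $0\le M\le I$, and $M$ annihilates $(p(x_i))_i$ for each $p\in\mathcal P$. Explicitly, $M_{ij}=\tilde\chi(x_i)\delta_{ij}-P(x_i,x_j)$, where
\begin{align*}
\tilde\chi(x)&=\int\chi(z/R)\phi_z(x)\,dz,\\
P(x,x')&=\int\chi(z/R)\phi_z(x)\phi_z(x')\,\pi_z(x)^{\mathsf T}G_z^{-1}\pi_z(x')\,dz .
\end{align*}
The kernel $P$ is $O(L^{-d})$ and vanishes for $|x-x'|>2L$. Each derivative in $x$ or $x'$ gains a factor $L^{-1}$. Through $G_z$, the kernel also depends on the particles $x_l$ with $|x_l-x|\le2L$. The first and second derivatives in such an $x_l$ gain the factors $L^{-d-1}$ and $L^{-d-2}$.

We let $M$ act on each of the $d$ coordinates of a vector field, and set
\[
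Y=\theta MV .
\]
Property (1) is clear, and $\|Y\|\le\|V\|$. Property (3) follows from \eqref{theta} and from $|\sum_jP(x_i,x_j)V_j|\prec L^{-d/2}|V|$. It remains to bound $Q(Y)$.

\subsection{The case \As{A4}(ii): the estimate}
If $s=0$, put
\[
q_{kl}=\frac{1_{\{|x_k-x_l|\le1\}}}{|x_k-x_l|^2+\varepsilon_N^2}\quad(k\ne l),\qquad q_k=\sum_{l\ne k}q_{kl}.
\]
If $s>0$, put $q_k=0$. In both cases let
\[
\kappa_k^2=1+q_k,\qquad a(x)=\max\{\chi(x)^2,L^{-d}\chi(x/3L)^2\},\qquad\sigma_i^2=\sum_ka(x_k-x_i)\kappa_k^2 .
\]
By (G1) and \eqref{U}, $|b_k|\prec\kappa_k$ for $x_k\in S_{8R}$. Set $\mathcal N=\E\sum_i\sigma_i^2|Y_i|^2$.

\begin{lem}\label{coer}
$\|\nabla Y\|^2+\mathcal N\prec Q(Y)+\|Y\|^2$.
\end{lem}
\begin{proof}
Let $\HH^\flat$ be the contribution of $\Psi^\flat$ to $\HH$. Then
\[
\HH_{ij}=\HH^\flat_{ij}+\beta\nabla^2U(x_i)\delta_{ij}-\beta\nabla^2g^{>1}(x_i-x_j).
\]
The last term, with its sign, is a nonnegative matrix because $\hat\psi\ge0$. If $s>0$, then $Y\cdot\HH^\flat Y=O_\prec(|Y|^2)$ and $\sigma_i\prec1$ by (G1). The lemma then follows from \eqref{U}.

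Let $s=0$. For a pair $i<l$ write $e=x_i-x_l$, $y=Y_i-Y_l$ and $q=q_{il}$. We have
\begin{equation}\label{hess}
Y\cdot\HH Y\ge\beta\sum_{i<l}\{-q|y|^2+2q^2(e\cdot y)^2\}-O_\prec(|Y|^2).
\end{equation}
For fixed $i$, consider the field $Z_k=a(x_k-x_i)b_k$ and put $\tilde\nabla Y_i=\nabla Y_i+Z\otimes Y_i$. Integration by parts gives
\[
\E|\nabla Y_i|^2=\E|\tilde\nabla Y_i|^2+\E[(\Div Z-|Z|^2)|Y_i|^2].
\]
We evaluate $a$ and $\nabla a$ at $x_k-x_i$. We have $-\Delta_kH\ge\beta(d-2)q_k-O_\prec(1)$ and $\sum_k(a+|\nabla a|^2/a)\prec1$. Since $d\ge3$,
\[
\Div Z-|Z|^2=\sum_k\{-a\Delta_kH+a(1-a)|b_k|^2+\nabla a\cdot b_k\}\ge\beta\sum_kaq_k-O_\prec(\sigma_i).
\]
Because $a=1$ on $S_1$, we can write $\sum_kaq_k=2q_i+q_i'$ with $q_i'\ge0$. Moreover,
\[
2\sum_iq_i|Y_i|^2=\sum_{i<l}q\,(|y|^2+|Y_i+Y_l|^2).
\]
So the negative sum in \eqref{hess} cancels, and
\begin{equation}\label{G}
\mathcal G\le Q(Y)+O_\prec(\|Y\|\mathcal N^{1/2}),
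\end{equation}
where
\[
\mathcal G=\E\Big[\sum_i\big(|\tilde\nabla Y_i|^2+\beta q_i'|Y_i|^2\big)+\beta\sum_{i<l}\big(q|Y_i+Y_l|^2+2q^2(e\cdot y)^2\big)\Big].
\]

It remains to recover $\mathcal T=\E\sum_{i<l}q|y|^2$. This quantity satisfies $\mathcal T\lesssim\mathcal N\prec\|Y\|^2+\mathcal G+\mathcal T$. Take the vector field whose only nonzero component is the $i$-th one, equal to $\chi(2e)\,q\,(e\cdot y)\,y$. Its divergence $\Div$ has mean zero. On its support, $\nabla_iy=\tilde\nabla_iy-b_i\otimes y$, where $\tilde\nabla_iy=\tilde\nabla_iY_i-\tilde\nabla_iY_l$. Expanding the divergence, we obtain
\[
\E[q|y|^2]\lesssim\E\big[1_{\{|e|\le1\}}|y|^2+q^2(e\cdot y)^2+q^{1/2}|y||\tilde\nabla_iy|+q|e\cdot y||b_i||y|\big].
\]
We sum over pairs and use $|b_i|\prec\min(\sigma_i,\sigma_l)$ for $|e|\le1$. The Cauchy--Schwarz inequality gives $\mathcal T\prec\|Y\|^2+\mathcal G+(\mathcal G\mathcal N)^{1/2}$. Hence $\mathcal N\prec\|Y\|^2+\mathcal G$, and \eqref{G} yields $\mathcal G\prec Q(Y)+\|Y\|^2$. Finally, $\|\nabla Y\|^2\prec\mathcal G+\mathcal N$. All quantities absorbed here are finite because $\varepsilon_N>0$.
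\end{proof}

In the next lemma, $\nabla_l$ and $\LL$ act on the entries of $M$.

\begin{lem}\label{comm}
On $\operatorname{supp}\theta$,
\begin{align}
\sum_l|(\nabla_lM)V|^2&\prec L^{-2}|V|^2,\label{c1}\\
|Y\cdot(\LL M+[\HH,M])V|&\prec L^{-1/2}|V|\Big(\sum_i\sigma_i^2|Y_i|^2\Big)^{1/2}.\label{c2}
\end{align}
\end{lem}
\begin{proof}
Estimate \eqref{c1} follows from the derivative bounds on $P$, from $|\nabla\tilde\chi|\lesssim R^{-1}$, and from Schur's test. For \eqref{c2} we split
\[
\HH=\HH^\flat+\HH^{\rm mid}+\beta\operatorname{diag}(\nabla^2U^{>L_1}(x_i))+A .
\]
Here $A_{ij}=-\beta\nabla^2g^{>L_1}(x_i-x_j)$ and, with $\mathsf k=\beta\nabla^2g^{[1,L_1]}$,
\[
(\HH^{\rm mid}v)_i=\sum_l\mathsf k(x_i-x_l)(v_i-v_l).
\]
By \eqref{U}, the commutator of $M$ with the diagonal term has norm $O_\prec(L^{-1})$.

\emph{Short range.} The block rows of $\HH^\flat$ sum to zero. So in $[\HH^\flat,M]$ each $\nabla^2\Psi^\flat(x_i-x_l)$ is multiplied by an increment of $\tilde\chi$ or of $P$ between $x_i$ and $x_l$. Using also $|b_k|\prec\kappa_k$, we see that the $(i,j)$ entries of $[\HH^\flat,M]$ and of $\LL M$ are
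\[
O_\prec\big(L^{-1}\kappa_i1_{\{|x_i-x_j|\le1\}}+L^{-d-1}(\sigma_i+\kappa_j)1_{\{|x_i-x_j|\le3L\}}\big).
\]
We have $\kappa_i\le\sigma_i$ and $L^{-d}\sum_{|x_j-x_i|\le3L}\kappa_j^2\le\sigma_i^2$. By the Cauchy--Schwarz inequality, these two matrices satisfy \eqref{c2}.

\emph{Long range.} Let $t\ge L_1$. Since $M$ annihilates $\mathcal P$, Taylor's formula at $x_j$ gives
\[
\sum_l\nabla^2g_t(x_i-x_l)M_{lj}=O_\prec\big(t^{-s-2}(L/t)^{5d^2}\big).
\]
This sum vanishes unless $x_j\in S_{3R}$ and $|x_i-x_j|\le2t$. By (G1) and (G2), each row and column has $O_\prec(t^{d+1})$ nonzero entries. Therefore the operator norms of $AM$ and of its transpose $MA$ are
\[
\prec\int_{L_1}^\infty t^d(L/t)^{5d^2}\frac{dt}t\lesssim L^{d+1/2-5d/2}\le L^{-1}.
\]

\emph{Middle range.} We have $\|\mathsf k\|_{L^1}\lesssim L_1^{\alpha-2}\le L^{\alpha-3/2}$ and $L_1\le L^{3/2}$. So the commutator of $\HH^{\rm mid}$ with $\operatorname{diag}(\tilde\chi(x_i))$ has norm $\prec L^\alpha/R\le L^{-1}$. Writing $P$ also for the matrix $(P(x_i,x_j))$, we have
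\[
(\HH^{\rm mid}P)_{ij}=\int\mathsf k(x_i-y)\{P(x_i,x_j)-P(y,x_j)\}\,\x(dy).
\]
We make two replacements in this integral.

First we replace $\x(dy)$ by $dy$, using (G1) on each scale $t$ of $\mathsf k$ and the convergence $\varrho_N\to1$. For $t\le L$ the integrand lives on scale $t$ and has size $t^{-s-1}L^{-d-1}$. The error is $O_\prec(L^{-d-1}t^{-1/2})$. For $t\ge L$ the two terms live on scales $t$ and $L$ and have size $t^{-s-2}L^{-d}$. The error is $O_\prec(L^{-d}t^{-3/2})$. After integration in $dt/t$, the total error is $O_\prec(L^{-d-1})$.

Second, let
\[
p_0(x-x')=\int\phi_z(x)\phi_z(x')\,\pi_z(x)\cdot\pi_z(x')\,dz,
\]
which defines an even function. For $|y-x_i|\le L_1$, \eqref{gram} gives
\[
P(y,x_j)=\chi(x_i/R)\,p_0(y-x_j)+O_\prec\big(L^{-d}(L^{1/2-\alpha}+L_1/R)\big).
\]
Multiplied by $\|\mathsf k\|_{L^1}$, this error is again $O_\prec(L^{-d-1})$. We conclude that
\[
(\HH^{\rm mid}P)_{ij}=\chi(x_i/R)\,p_1(x_i-x_j)+O_\prec(L^{-d-1}),\qquad p_1=p_0\int\mathsf k\,dy-\mathsf k*p_0 .
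\]
The function $p_1$ is even, takes values in the symmetric matrices, and is $O(L^{\alpha-3/2-d})$. Now subtract the transpose. The main terms differ by $\{\chi(x_i/R)-\chi(x_j/R)\}p_1(x_i-x_j)$, which is $O(L^{-d-1})$. So $[\HH^{\rm mid},P]$ has entries $O_\prec(L^{-d-1})$, supported in $|x_i-x_j|\le2L_1$. Its norm is $\prec L_1^dL^{-d-1}=L^{-1/2}$.

Since $\sigma_i\ge1$, these norm bounds complete the proof of \eqref{c2}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{loc}]
Near $\operatorname{supp}\theta$, equation \eqref{HS} gives
\[
(1-\LL+\HH)(MV)=M\nabla f+[\HH,M]V-(\LL M)V-2\sum_l\nabla_lM\cdot\nabla_lV .
\]
We test this with $\theta Y=\theta^2MV$. In the last term we integrate by parts, so that no derivative of $V$ remains. The result is
\begin{align*}
Q(Y)+\|Y\|^2=\E\Big[&|\nabla\theta|^2|MV|^2+\theta Y\cdot M\nabla f+\theta Y\cdot(\LL M+[\HH,M])V\\
&+2\sum_l\nabla_l(\theta Y)\cdot(\nabla_lM)V\Big].
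\end{align*}
By \eqref{theta} and Lemmas~\ref{coer} and~\ref{comm},
\[
Q(Y)\le C+CR^{C'\eta}L^{-1/2}(Q(Y)+1)^{1/2}.
\]
We choose $\eta$ so small that $R^{C'\eta}\le L^{1/2}$. Then $Q(Y)\lesssim1$, and (2) follows from \eqref{boch}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{s5}

Put $\ell=N^{1/d}$ and $\varrho_N=\varrho(\cdot/\ell)$. Let $\nu=\x-\varrho_Ndx$, $F=F_\nu$, and
\[
h=g*\nu,\qquad e_i=\sum_{j\ne i}g^{\le1}(x_i-x_j)\ge0 .
\]
For a kernel $\mathsf k$ we write $\mathsf k[\nu]=\iint\mathsf k(x-y)\nu(dx)\nu(dy)$. Choose $c_0>0$ such that $\frac12\le\varrho\le2$ on $S_{9c_0}$. Fix $z$ with $|z|\le c_0\ell$. Until the end of the proof of Lemma~\ref{LL}, $S_D$ means $S_D(z)$. Define
\begin{align*}
A(D)&=\inf_cD^{-d}\int_{S_D}|h-c|\,dx,\\
J(D)&=D^{-d}\Big\{\int_1^Dt^{-\alpha}\int_{S_D}F(y,t)^2dy\,\frac{dt}t+\sum_{x_i\in S_D}e_i\Big\},\\
\Theta(D)&=D^\kappa+\ell^{-\alpha/8}D^{7\alpha/8},\qquad\kappa=\tfrac12\min(1,\alpha).
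\end{align*}

We need two deterministic estimates. The first concerns a constant $c$ such that
\begin{equation}\label{wL1}
\int(1+|x-z|/D)^{-d-\alpha}|h-c|\,dx\lesssim D^d\Theta(D).
\end{equation}
Suppose $A(2^jD)\le\Theta(2^jD)$ for all $j\ge1$. Since $\Theta(2^jD)\le2^{7j\alpha/8}\Theta(D)$, comparison of the means on successive balls gives \eqref{wL1}. Here $c$ may be any average of $h$ over $S_{4D}$ with weight $O(D^{-d})$.

Now $\nu$ is a constant multiple of $(-\Delta)^{\alpha/2}h$. For the test functions in the definition of $F$, we have $|(-\Delta)^{\alpha/2}\varphi|\lesssim(1+|x|)^{-d-\alpha}$. Also $g^{>t}*\nu=t^{-d}K(\cdot/t)*h$, where $\hat K=\widehat{g^{>1}}/\hat g$. This symbol decays rapidly with all its derivatives, and $(1-\hat K)/|\xi|^{\alpha}$ is smooth. So $\int K=1$, and $K$ and its derivatives are $O((1+|x|)^{-d-\alpha})$. Thus \eqref{wL1} implies, for $y\in S_{8D}$, $1\le t\le8D$ and each fixed $m\ge0$,
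\begin{equation}\label{lin}
F(y,t)+t^m|\nabla^m(g^{>t}*\nu-c)(y)|\lesssim(D/t)^d\Theta(D).
\end{equation}

The second estimate states that, for $0\le\omega\le1$ and $D\ge2$,
\begin{equation}\label{LP}
\int_1^Dt^{-\alpha}\int F_{\omega\nu}(y,t)^2dy\,\frac{dt}t\lesssim g^{[1,D]}[\omega\nu]+\sum_i\omega(x_i)^2(1+e_i)+\int\omega^2\varrho_N\,dx .
\end{equation}
Indeed, let $n=2d+2$ and bound $F$ by a rescaled local $H^{-n}$ norm. The left side is then at most a constant times
\[
\int|\widehat{\omega\nu}(\xi)|^2\int_1^Dt^\alpha(1+t|\xi|)^{-2n}\frac{dt}t\,d\xi .
\]
Since $\hat\psi\ge0$ and $\hat\psi(0)>0$, the inner integral is $\lesssim\widehat{g^{[1,D]}}(\xi)+(1+|\xi|)^{-2n}$. Finally, $\|\omega\nu\|_{H^{-n}}^2\lesssim\sum_\square|\omega\nu|(\square)^2$, where $\square$ runs over a fixed grid of small cubes. The number of particles in the cube containing $x_i$ is $\lesssim1+e_i$. So the Cauchy--Schwarz inequality in each cube gives \eqref{LP}.

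\begin{lem}\label{LL}
There are $D_0,c,C>0$, independent of $z$ and of large $N$, with the following property. Let $D_*$ be the least dyadic $D\ge D_0$ such that $A(D')+J(D')\le\Theta(D')$ for all dyadic $D'\ge D$. Then $\PP(D_*>D)\le C\exp(-D^c)$.
\end{lem}
\begin{proof}
\emph{Large scales.} Let $W=g^{>1}[\nu]+\sum_ie_i$. Both terms are nonnegative because $\nu$ has mass zero. Up to an additive constant,
\[
\frac{H^N}\beta=\frac12\iint_{x\ne y}g(x-y)\,\nu(dx)\nu(dy)+\sum_i\ell^\alpha\zeta(x_i/\ell),
\]
and the double integral equals $W+O(N)$. For independent points with density $\varrho_N/N$, its mean is $-N^{-1}g[\varrho_N]\lesssim N\log N$. By Jensen's inequality the partition function is at least $e^{-CN\log N}$. Since $\int e^{-\beta\ell^\alpha\zeta(x/\ell)}dx\lesssim N$, we obtain
\[
\PP(W>u)\le\exp(CN\log N-\beta u/2).
\]

Let $D\ge c_0\ell$. Outside an event of probability $\exp(-D^c)$ we have $W\le ND^{\alpha/4}$. Positive definiteness gives
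\[
\|g^{[1,D]}*\nu\|_{L^2}^2\lesssim D^\alpha W,\qquad|\nabla g^{>D}*\nu|^2\lesssim D^{-s-2}W .
\]
Also $\|g^{\le1}*\nu\|_{L^1}\lesssim N$. Hence $A(D)\lesssim1+D^{-s/2}W^{1/2}\lesssim\ell^{\alpha/2}D^{\alpha/8}$. By \eqref{LP} with $\omega=1$, we have $J(D)\lesssim D^{\alpha/4}$. So $A(D)+J(D)\le\Theta(D)$ when $N$ is large.

\emph{Induction.} Let $D_0\le D<c_0\ell$, and assume the bound at all dyadic scales $D'\ge2D$. Put
\[
\omega(x)=\chi((x-z)/2D),\qquad\omega_i=\omega(x_i),\qquad\tau=D^{\kappa/2}.
\]
Let $\bar h$ be the mean of $h$ with weight $\omega^2\varrho_N$. Then \eqref{lin} holds with $c=\bar h$. Since $\Theta(D)\le2D^{7\alpha/8}$, it gives, for large $D_0$,
\begin{equation}\label{count}
\x(S_{5D})\le C_1D^d,\qquad\sum_i\omega_i^2\ge D^d/C_1 .
\end{equation}

Let $h^i=h-g(\cdot-x_i)$, which does not depend on $x_i$. Given the other particles and given $x_i\in S_{4D}$, the point $x_i$ has density proportional to $e^{-\beta h^i}$. Here we use the exchangeable labeling. So the variable
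\[
\Lambda_i=|S_{4D}|^{-1}\int_{S_{4D}}e^{\beta(h^i(x_i)-h^i(y))}dy
\]
has conditional mean $1$. Under the same conditioning $\x(S_{5D})$ is fixed. Therefore
\[
\PP\Big(\x(S_{5D})\le C_1D^d,\ \max_{x_i\in S_{4D}}\Lambda_i>e^{\beta\tau}\Big)\le C_1D^de^{-\beta\tau}.
\]
We discard this event.

Let $\lambda=\max_{x_i\in S_{4D}}h^i(x_i)$. On $S_{4D}$ we have $h^i\le h+\log(8D)$ for these $i$. So the mean of $e^{\beta(\lambda-h)}$ over $S_{4D}$ is at most $e^{C\tau}$. Jensen's inequality gives $\int_{S_{4D}}(\lambda-h)_+dx\lesssim\tau D^d$. The positive and negative parts of $h-\bar h$ have the same weighted integral, so
\[
\lambda-\bar h\lesssim\tau,\qquad A(D)\lesssim\tau+(\bar h-\lambda)_+ .
\]
Let $h_1=g^{>1}*\nu$. For $x_i\in S_{4D}$ we have $h_1(x_i)\le\lambda-e_i+C$. Also $\int\omega^2|h-h_1|\varrho_N\,dx\lesssim D^d$. With \eqref{count}, these facts yield, for some $c'>0$,
\begin{equation}\label{up}
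c'D^dA(D)+\sum_i\omega_i^2e_i+\int\omega^2(h_1-\bar h)\,d\nu\le C\tau D^d .
\end{equation}

The integral in \eqref{up} equals
\[
g^{[1,D]}[\omega\nu]+\frac12\iint(\omega(x)-\omega(y))^2g^{[1,D]}(x-y)\,\nu(dx)\nu(dy)+\int\omega^2(g^{>D}*\nu-\bar h)\,d\nu .
\]
By \eqref{lin}, the third term is $O(D^s\Theta(D)^2)$. In the second term, insert partitions of unity at scale $t$ in both variables. The contribution of $g_t$ is then $O((t/D)^2t^{-\alpha}\int_{S_{8D}}F(y,t)^2dy)$. Fix $\epsilon\in(0,1)$. For $t\le\epsilon D$ we use $J(8D)\lesssim\Theta(D)$, and for $t>\epsilon D$ we use \eqref{lin}.

For $y\in S_D$ and $t\le D$ we have $F_{\omega\nu}(y,t)=F(y,t)$. Combining \eqref{LP} with \eqref{up}, we therefore obtain
\[
A(D)+J(D)\le C\tau+C\epsilon^2\Theta(D)+C_\epsilon D^{-\alpha}\Theta(D)^2 .
\]
The right side is at most $\Theta(D)$ if we take first $\epsilon$ small and then $D_0$ large. Summing the probabilities of the discarded events over the dyadic scales proves the lemma.
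\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\Psi^\flat=g^{\le1}$. Then \As{A1} holds. By Lemma~\ref{LL}, all moments of $D_*=D_*(z)$ are bounded uniformly in $z$ and $N$.

Apply \eqref{lin} with a dyadic $D\ge\max(t,D_*)$ of comparable size. For every $t\ge1$ this gives $\x(S_t(z))\lesssim D_*^dt^d$. The bound on $J(D_*)$ gives $e_i\lesssim D_*^{2d}$ for $x_i\in S_1(z)$. When $s>0$ this controls the inverse distances. Hence \As{A3} holds with $\gamma=0$, and $\{\mu^N\}$ is tight. By the lower bound in \eqref{count}, every limit $\mu$ is carried by infinite configurations.

For $t\le\ell_N:=\ell^{1/7}$ we have $\Theta(D)\lesssim D_*^\alpha t^{1/2}$. So \eqref{lin} gives \eqref{scr} for every $0\le s<d$. This proves \As{A4}(ii) when $s<d-2$. When $s\ge d-2$, \As{A4}(i) holds.

Now let $\mu^N\to\mu$ along a sequence. Near the origin,
\[
\nabla U^N=\nabla g^{[1,t]}*\x-\nabla(g^{\le t}*\varrho_N)+\nabla g^{>t}*\nu .
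\]
For fixed $t$, the first term is continuous in $\x$, and the second tends to zero locally uniformly. By \eqref{scr}, the supremum of the third over $S_t$ is $O(t^{-1/2})$ in every $L^p$. It follows that $\sup_{S_t}|\nabla g^{[t,2t]}*\x|=O(t^{-1/2})$ in $L^p(\mu)$. Therefore
\[
\mathsf u(\cdot,\x)=\lim_{n\to\infty}\nabla g^{[1,2^n]}*\x
\]
exists locally uniformly for $\mu$-a.e.\ $\x$, and \As{A2} holds. Theorem~\ref{T1} applies. The drift in \eqref{ISDE} is $-\frac\beta2\lim_n\sum_{j\ne i}\nabla g^{\le2^n}(X^i_t-X^j_t)$.

Finally, $\nabla g^{\le t}(x)-\chi(x/t)\nabla g(x)=t^{-s-1}\varphi(x/t)$ for a smooth odd function $\varphi$ with compact support. By \eqref{scr}, the convolution of this kernel with $\x$ is $O(t^{-1/2})$ in $L^p(\mu)$, in the supremum norm on $S_t$. It thus tends to zero a.s.\ along $t=2^n$. This gives \eqref{RISDE}.
\end{proof}

\section{Examples}\label{s6}

\subsection{Logarithmic and Riesz potentials}
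Let $\varrho$ be any smooth compactly supported probability density with $\varrho(0)=1$. Let $\zeta\ge0$ be smooth, zero on $\operatorname{supp}\varrho$, and equal to $|x|^2$ near infinity. Then $\Phi=\zeta-g*\varrho$ satisfies \As{R} for every $0\le s<d$.

In particular, take $s=0$, $d\ge2$ and $\beta>0$. Theorem~\ref{T2} gives the finite-particle approximation of the system with pair force $\frac\beta2x/|x|^2$ in $\R^d$. The Ginibre example of \cite{KO1} is the case $d=\beta=2$ with quadratic $\Phi$, which also satisfies \As{R} after a change of scale.

\subsection{Ruelle-class potentials}
Let $\Psi$ be the Lennard--Jones 6-12 potential in $\R^3$, or $|x|^{-s}$ with $s>d$. Let $\Phi^N$ be smooth confining potentials as in \As{A1}, with $\nabla\Phi^N\to0$ locally uniformly. Suppose that $\mu^N$ converges weakly to a point process on infinite configurations. Suppose also that the correlation functions satisfy bounds of Ruelle's type:
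\[
\rho^{N,n}\le C^n,\qquad\rho^{N,2}(x,y)\le Ce^{-\Psi(x-y)/C}.
\]
These bounds give \As{A3}. Assumption \As{A2} follows because $\sup_{S_1(x)}|\nabla\Psi^\sharp|$ is integrable in $x$, and \As{A4}(i) is clear. Hence \eqref{conv} holds for every $\beta$ at which these static assumptions are satisfied. Tail triviality of $\mu$ is not needed.

\end{document}
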